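\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\def\RR{\mathbb R}\def\CC{\mathbb C}\def\II{\mathbb I}
\def\fg{\mathfrak g}\def\fL{\mathfrak L}
\def\sA{\mathscr A}\def\sB{\mathscr B}\def\sC{\mathscr C}
\def\sE{\mathscr E}\def\sO{\mathscr O}\def\sZ{\mathscr Z}
\def\Obq{{\rm Obs}^{\rm q}}\def\Obcl{{\rm Obs}^{\rm cl}}
\def\Obt{\widetilde{\rm Obs}}
\def\Cur{{\rm Cur}}\def\Sym{{\rm Sym}}\def\Seq{{\rm Seq}}
\def\d{{\rm d}}\def\sd{{\sf d}}\def\dbar{\overline\partial}
\def\RRge{\RR_{\geq0}}\def\half{\tfrac12}

\begin{document}
\title{Factorization algebras and nonabelian CS/WZW-type correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

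\begin{abstract}
We quantize a class of interacting field theories on manifolds with boundary and identify their observables at the cochain level. An elliptic local $L_\infty$ algebra on $N$, together with a local cocycle, defines a twisted BF theory on $N\times\RRge$. With a propagator that points away from the boundary, trees alone solve its quantum master equation. The boundary observables are the twisted enveloping factorization algebra, and the bulk observables are its derived invariants. We deduce that, for a semisimple Lie algebra, every perturbative quantization of Chern-Simons theory on an oriented 3-manifold extends to the boundary, where it produces the Kac-Moody factorization algebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A topological field theory can force a non-topological one to appear on the boundary of spacetime. The standard instance is the Chern-Simons/Wess-Zumino-Witten (CS/WZW) correspondence \cite{Wit}, in which a gauge theory on a 3-manifold supports chiral currents on the boundary surface. Gwilliam, Rabinovich and Williams \cite{GRW} turned the perturbative abelian case into a theorem about factorization algebras. They construct one factorization algebra that gives the Chern-Simons observables in the interior and the current algebra on the boundary. Their result covers free theories that are topological normal to the boundary, and their method depends on freeness.

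Here we prove the correspondence for interacting theories whose action has degree at most one in the fields left free at the boundary. This class contains the systems of \cite{GRW} as well as nonabelian Chern-Simons theory. We begin with the latter.

\subsection{A model case}

Let $M$ be an oriented 3-manifold whose boundary $\Sigma$ carries a complex structure. Neither need be compact or connected. Choose a collar $T$ with projection $\pi:T\to\Sigma$. Let $\fg$ be a semisimple Lie algebra with a nondegenerate invariant symmetric form $\kappa$.

In the interior $\mathring M$, fix \emph{any} perturbative quantization of Chern-Simons theory in the sense of Costello and Gwilliam \cite{CG2}, and let $\Obq_{CS}$ be its factorization algebra. There are many. Already on $\RR^3$ their equivalence classes form a torsor over $\hbar H^3(\fg)[[\hbar]]$; see \cite[Ch.~5, Thm.~14.2.1]{Cos} and \cite{CFG}.

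By a \emph{level} we mean a series $\kappa_\hbar=\kappa+\hbar\kappa_1+\cdots$ in which each $\kappa_g$ is a locally constant function from $\Sigma$ to the invariant symmetric forms on $\fg$. It determines the $\hbar$-adic Kac-Moody factorization algebra $\Cur_{\kappa_\hbar}$ on $\Sigma$.

\begin{thm}\label{thm:main}
There are a level $\kappa_\hbar$ and a quantization of Chern-Simons theory on $M$ with the chiral WZW boundary condition whose factorization algebra $\Obq_{CS/WZW}$ has the following properties.
\begin{enumerate}
\item Modulo $\hbar$ it is the factorization algebra of classical observables.
\item It is locally constant on $\mathring M$, and on $M\setminus\overline T$ it is isomorphic to $\Obq_{CS}$.
\item There is a quasi-isomorphism of factorization algebras on $\Sigma$
\[
\Cur_{\kappa_\hbar}\xrightarrow{\ \simeq\ }\pi_*\big(\Obq_{CS/WZW}|_T\big).
\]
\end{enumerate}
\end{thm}

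The collar may be as thin as one likes. Pushing forward along the map that collapses it gives a factorization algebra on $M\setminus T\cong M$ that equals $\Obq_{CS}$ on the whole interior, which is the form of \cite[Thm.~1.1]{GRW}.

\subsection{General results and earlier work}

Theorem \ref{thm:main} rests on two results that hold in every dimension. Let $\fL$ be an elliptic local $L_\infty$ algebra on a manifold $N$ and $\mu$ a local cocycle. Theorem \ref{thm:bdy} shows that the associated twisted BF theory on $N\times\RRge$ is never anomalous and that its boundary observables are the twisted enveloping factorization algebra $\Cur$ of $(\fL,\mu)$. Theorem \ref{thm:bulk} recovers the bulk observables from the boundary, as the Lie algebra cochains of $\fL$ with coefficients in $\Cur$. The second result is what Theorem \ref{thm:main} leaves implicit about the bulk; the first is the input to its proof.

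Rabinovich constructed factorization algebras for interacting bulk-boundary systems \cite{R1,R2} and proved the correspondence for classical observables \cite{R3}, in the setting of \cite{BY}. At the quantum level he computed the case of one-dimensional BF theory \cite{R2}; see also \cite{WY}. Zeng studies boundary algebras of a wide class of such systems, mainly at tree level \cite{Z2}. That the bulk should be a derived center of the boundary is proposed in \cite{CoGa,GRW,Z1}.

The closest work is that of Garner, Williams and Balduf \cite{GWB}. They treat Chern-Simons theory on $\CC\times\RRge$ in the holomorphic gauge of \cite{GW1}. By evaluating Feynman integrals they find that the boundary \emph{vertex algebra} is the affine one at level $k-h^\vee\hbar$, and they also obtain $W$-algebras. Our statements are at the cochain level, on all open subsets of an arbitrary boundary. Theorem \ref{thm:main} allows any 3-manifold and any bulk quantization, and Theorems \ref{thm:bdy} and \ref{thm:bulk} allow any $(\fL,\mu)$. In particular they include a five-dimensional correspondence of the kind that \cite{GWB} announces as work in progress.

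Several ingredients are borrowed. BF-type theories are known to have only trees and wheels \cite{Mn,GW1}. That a retarded propagator kills wheels is familiar in physics, from the It\^o prescription and from axial gauges such as that of \cite{FK}. Our construction of observables follows \cite[Ch.~8]{CG2}, and our boundary map is modeled on the quantum Noether theorem of \cite[Ch.~13]{CG2}. What we add is a retarded parametrix for an arbitrary elliptic complex, the resulting exact formulas, and a gluing argument that needs no renormalization.

We note three limits. We do not treat actions that are nonlinear in the unconstrained fields, where anomalies can occur (see the introduction of \cite{GWB}). We compare our gauge with the heat kernel gauge only for Chern-Simons theory. Finally, the level in Theorem \ref{thm:main} is unique once the gauge is fixed (Proposition \ref{prp:unique}), but it depends on the bulk quantization and we give no closed formula for it. In particular we do not rederive the shift by $h^\vee$ found in \cite{CDG,GWB} for the holomorphic gauge.

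\subsection{Outline of the paper}

Section \ref{sec:theories} introduces the classical theories and Section \ref{sec:FA} their factorization algebras. Section \ref{sec:main} proves the general theorems, and Section \ref{sec:CS} proves Theorem \ref{thm:main}. The appendices contain the construction of the parametrix and a cohomology computation.

\section{Bulk-boundary field theories of BF type}\label{sec:theories}

\subsection{Conventions}

We work over $\CC$. A \emph{functional} is a power series in $\hbar$ and the fields whose Taylor components are continuous symmetric multilinear forms. We evaluate functionals on \emph{points}, meaning elements of degree $0$ with coefficients in the maximal ideal of an auxiliary graded Artinian algebra. All maps extend to such coefficients by the Koszul rule. A vector field $X$ of degree $1$ acts by $F(\phi+\varepsilon X(\phi))=F(\phi)+\varepsilon(XF)(\phi)$, where $|\varepsilon|=-1$.

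The component of order $\hbar^g$ and polynomial degree $k$ has \emph{weight} $2g+k$. Our complexes are complete for the weight filtration, colimits are completed, and quasi-isomorphisms are required to be so on the associated graded. A factorization algebra is a prefactorization algebra satisfying \v Cech descent for Weiss covers \cite{CG1}.

\subsection{Detailed definitions}

\begin{dfn}
A \textbf{current datum} $(\fL,\mu)$ on a manifold $N$ consists of the following.
\begin{itemize}
\item A sheaf $\fL$ of sections of a graded vector bundle of finite rank, with a square-zero vector field $\ell(a)=\ell_1a+\half\ell_2(a,a)+\cdots$ of degree $1$ on $\fL[1]$. The $\ell_j$ are polydifferential operators and $(\fL,\ell_1)$ is elliptic.
\item A local functional $\mu$ on $\fL[1]$ of degree $1$, at least quadratic, with $\ell\mu=0$. It may depend on $\hbar$.
\end{itemize}
\end{dfn}

Let $M=N\times\RRge$, with projection $\pi:M\to N$ and normal coordinate $t$. Write $\fL^!$ for the sections of the dual bundle twisted by densities, and put
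\[
\sA=\Omega^\bullet_{\RRge}\widehat\otimes\,\fL[1],\qquad
\sB=\Omega^\bullet_{\RRge}\widehat\otimes\,\fL^![-1].
\]
Integration gives a graded skew pairing $\omega$ of degree $-1$ on $\sA\oplus\sB$ for which both summands are isotropic. Extend $\ell$ and $\mu$ linearly over $\Omega^\bullet_{\RRge}$, and for $\alpha\in\sA$ set
\[
v(\alpha)=\d_t\alpha+\ell(\alpha),\qquad f(\alpha)=\int_{\RRge}\mu(\alpha).
\]
Then $v^2=0$. Since $\ell\mu=0$, Stokes' theorem gives
\begin{equation}\label{eq:stokes}
vf=-\int_{\RRge}\d_t\,\mu(\alpha)=\mu(\alpha|_{t=0}).
\end{equation}

\begin{dfn}
The \textbf{bulk-boundary system} of $(\fL,\mu)$ has fields $\phi=(\alpha,\beta)$ in $\sE=\sA_0\oplus\sB$, where $\sA_0\subset\sA$ consists of the sections vanishing to infinite order at $t=0$. Its action is
\[
S=\omega(\beta,v(\alpha))+f(\alpha).
\]
\end{dfn}

Write $S=\half\omega(\phi,Q\phi)+I$, where the first term is the quadratic part of $S$ at $\hbar=0$. Then $Q^2=0$ and $\omega(Qu,u')+(-1)^{|u|}\omega(u,Qu')=0$ on $\sE$. We have $Q=Q_0+\delta$, where $Q_0$ is $\d_t+\ell_1$ together with its dual, and $\delta:\sA_0\to\sB$ comes from $\mu$.

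A functional $F$ of degree $0$ has \emph{gradient} $\nabla F$, with values in $\sE$, if its derivative along a point $\dot\phi$ is $\omega(\dot\phi,\nabla F)$. In that case $XF=-\omega(X,\nabla F)$ for any vector field $X$ of degree $1$.

We will also let the boundary value of $\alpha$ vary. Fix $\chi\in C_c^\infty([0,1))$ equal to $1$ near $0$. For a point $a$ of $\fL[1]$, put
\[
v^a(\alpha)=v(\alpha+\chi a)-\chi\ell(a),\qquad
S^a=\omega(\beta,v^a(\alpha))+f(\alpha+\chi a),\qquad
I^a=S^a-\half\omega(\phi,Q\phi).
\]
Thus $I^0=I$. Below, $\ell$ acts on the variable $a$.

\begin{lmm}\label{lmm:cme}
The functional $I^a$ is local, is affine in $\beta$, has a gradient, and satisfies
\[
\ell I^a+QI^a-\half\omega(\nabla I^a,\nabla I^a)=\mu(a).
\]
\end{lmm}

\begin{proof}
Near $t=0$ we have $v^a(\alpha)=\d_t\alpha+\ell(\alpha+a)-\ell(a)$, so $v^a(\alpha)\in\sA_0$. Variations of $\alpha$ lie in $\sA_0$ and produce no boundary terms. Hence $\nabla S^a$ exists, and its $\sA_0$ component is $v^a$. By isotropy the left side equals
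\[
\ell S^a-\half\omega(\nabla S^a,\nabla S^a)=(\ell+v^a)S^a.
\]
In the coordinate $\alpha+\chi a$, the vector field $\ell+v^a$ is $v$. It kills the first term of $S^a$ because $v^2=0$, and it sends the second to $\mu(a)$ by \eqref{eq:stokes}.
\end{proof}

For $V\subset N$ open, let $\widetilde\sE(V)$ be the complex of pairs $(\alpha+\chi c,\beta)$ with $(\alpha,\beta)\in\sE(V\times\RRge)$ and $c\in\fL(V)[1]$. Its differential is given by the same formula as $Q$.

\begin{lmm}\label{lmm:poincare}
Each of $\sE(V\times[0,b))$, $\sE(V\times(b,\infty))$ and $\widetilde\sE(V)$ admits a continuous deformation retraction onto its subcomplex of $t$-independent $0$-forms. This subcomplex is $\fL^!(V)[-1]$ in the first case and $\fL(V)[1]\oplus\fL^!(V)[-1]$ in the other two.
\end{lmm}

\begin{proof}
The operator $\int_{t_0}^t$ anticommutes with $Q-\d_t$, so $[Q,\int_{t_0}^t]=1-{\rm ev}_{t_0}$. Take $t_0=0$ in the first and third cases, which preserves $\sA_0$.
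\end{proof}

\begin{rmk}
The boundary condition in \cite{GRW,R1} asks only that the pullback of $\alpha$ to $N$ vanish. The same retraction applies to it, so the two conditions give homotopy equivalent fields on each $V\times[0,b)$. Finite disjoint unions of such sets and of interior open sets form Weiss covers closed under intersection. Hence the two conditions have quasi-isomorphic classical observables.
\end{rmk}

\subsection{Examples}

\begin{example}
Take a free system of \cite{GRW} on $N\times\RRge$, and choose the complement $L^\perp$ of the boundary condition to be Lagrangian. We obtain a current datum with $\fL=\mathscr L^\perp[-1]$ abelian and $\mu$ quadratic. So the free systems are the case $I=0$.
\end{example}

\begin{example}\label{ex:CS}
Let $N=\Sigma$ be a Riemann surface, $\fL=\Omega^{0,\bullet}_\Sigma\otimes\fg$, and
\[
\mu_{\kappa_\hbar}(a)=\half\int_\Sigma\kappa_\hbar(a,\partial a).
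\]
Use $\kappa$ to identify $\sB$ with the $\fg$-valued forms of holomorphic degree one. For $A=\alpha+\beta$, the action at $\hbar=0$ is
\[
\int_M\half\kappa(A,\d A)+\tfrac16\kappa(A,[A,A]),
\]
and the condition on $\alpha$ is the chiral WZW boundary condition. Here the orientation is $\d t\wedge{\rm vol}_\Sigma$; for the opposite one, replace $\kappa$ by $-\kappa$.
\end{example}

\begin{example}
On a complex $d$-fold, take $\fL=\Omega^{0,\bullet}\otimes\fg$ and $\mu=\int\lambda(a,\partial a,\dots,\partial a)$, with $\lambda$ an invariant polynomial of degree $d+1$. The currents form the higher Kac-Moody algebra of \cite{GW2}, and the bulk has dimension $2d+1$. The Dolbeault complex of vector fields on $\CC$, with the Gelfand-Fuks cocycle, gives the Virasoro factorization algebra of \cite{Wil}. Finally, $\fL=\Omega^\bullet_N\otimes\fg$ with $\mu=0$ gives topological BF theory for any finite-dimensional Lie algebra, unimodular or not.
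\end{example}

\section{The factorization algebras at play}\label{sec:FA}

In Sections \ref{sec:gauges} and \ref{sec:obs}, $(M,\sE,Q,\omega,I)$ is either a system as above or Chern-Simons theory on a 3-manifold, with the boundary condition of Example \ref{ex:CS}. Fix a complete metric on $M$ that is a product near the boundary.

\subsection{Gauges and trees}\label{sec:gauges}

An operator has \emph{range} at most $r$ if it enlarges supports by at most $r$. A multilinear form on compactly supported fields has range at most $r$ if it vanishes whenever two inputs have supports more than $r$ apart.

All our operators on $\sE$ are continuous, have finite range, and have $\omega$-adjoints of the same kind. Those with kernel in $\sE\widehat\otimes\sE$ are called \emph{smoothing}. They form a two-sided ideal. An operator $P$ is \emph{self-adjoint} if $\omega(Pu,u')=(-1)^{|P||u|}\omega(u,Pu')$.

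\begin{dfn}
A \textbf{parametrix} is a self-adjoint operator $H$ of degree $-1$ such that $K=1-[Q,H]$ is smoothing. A \textbf{gauge} is a sequence of parametrices $H_n$ of range $O(2^{-n})$ whose differences are smoothing. We write $K_n=1-[Q,H_n]$.
\end{dfn}

A self-adjoint smoothing operator $P$ of degree $0$ or $-1$ defines a second-order operator $\Delta_P$ on functionals, by contraction with its kernel. We normalize it by
\begin{equation}\label{eq:Delta}
e^{-F}\Delta_Pe^F=\Delta_PF-\half\omega(P\nabla F,\nabla F).
\end{equation}
Testing on exponentials of linear functionals gives $[Q,\Delta_P]=\Delta_{[Q,P]}$. Therefore $Q+\hbar\Delta_K$ squares to zero, and if $H'-H$ is smoothing then
\begin{equation}\label{eq:conj}
e^{\hbar\Delta_{H'-H}}(Q+\hbar\Delta_K)=(Q+\hbar\Delta_{K'})e^{\hbar\Delta_{H'-H}}.
\end{equation}

Let $F$ be $I$ or $I^a$, or the reduction of either modulo $\hbar$. Define $x=x(\phi)$ and $y$ by iteration from
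\[
x=\phi-Hy,\qquad y=\nabla F(x),
\]
and set $F[H](\phi)=F(x)+\half\omega(Hy,y)$. This is the sum over trees with vertices $F$ and edges $H$.

\begin{lmm}\label{lmm:trees}
\begin{enumerate}
\item Under variations of $\phi$, $F$ and $H$, the variation of $F[H](\phi)$ is
\[
\omega(\dot\phi,y)+\dot F(x)-\half\omega(\dot Hy,y).
\]
In particular $\nabla F[H](\phi)=y$.
\item We have $(QF[H])(\phi)-\half\omega(Ky,y)=\big(QF-\half\omega(\nabla F,\nabla F)\big)(x)$.
\item The change of variables $x\mapsto\phi$ carries the square-zero vector field $X=\ell+Q+\nabla F$ to $\ell+Q+K\nabla F[H]$. (Omit $\ell$ when there is no variable $a$.)
\end{enumerate}
\end{lmm}

\begin{proof}
The variation is $\dot F(x)+\omega(\dot x,y)+\omega(H\dot y,y)+\half\omega(\dot Hy,y)$, and $\dot x=\dot\phi-\dot Hy-H\dot y$. This proves (1).

Since $y$ is odd, $\omega(QHy,y)=\omega(HQy,y)=\half\omega((1-K)y,y)$. Hence
\[
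\omega(Q\phi,y)+\half\omega(Ky,y)=\omega(Qx,y)+\half\omega(y,y),
\]
which is the negative of (2).

The equation $X^2=0$ says that $Xy=Qy$. So $X(x+Hy)=Qx+y-HQy=Q\phi+Ky$, which is (3).
\end{proof}

Given a gauge, we write $x_n$ for the map $x$ built from $H_n$ and the classical interaction $I^{\rm cl}=I|_{\hbar=0}$.

\subsection{Observables of the bulk-boundary system}\label{sec:obs}

From now on, sequences of functionals are taken as \emph{germs}: an assertion about a sequence must hold in each Taylor component for $n$ large, depending on the component. A sequence is \emph{controlled} if each component has range $O(2^{-n})$. For example, $I[H_n]$ is controlled. As usual, identities involving $e^{I_n/\hbar}$ are read through their expansions in connected graphs, and vacuum graphs are dropped.

\begin{dfn}\label{dfn:quant}
A \textbf{quantization} in the gauge $(H_n)$ consists of controlled sequences $I_n$ and $G_n$, of degrees $0$ and $-1$ and without constant terms, such that:
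\begin{enumerate}
\item[(a)] $I_n\equiv I^{\rm cl}[H_n]$ and $G_n\equiv0$ modulo $\hbar$;
\item[(b)] $(Q+\hbar\Delta_{K_n})e^{I_n/\hbar}=0$;
\item[(c)] $e^{I_n/\hbar}=U_ne^{I_{n+1}/\hbar}$, where
$U_n=\exp\big([Q+\hbar\Delta_{K_n},G_n/\hbar]\big)\,e^{\hbar\Delta_{H_n-H_{n+1}}}$.
\end{enumerate}
\end{dfn}

Condition (b) is the quantum master equation. Condition (c) is the renormalization group flow, followed by the canonical transformation that $G_n$ generates. We will need $G_n\neq0$ only in Section \ref{sec:CS}, and only in a region away from the boundary.

Let $\sO^k(U)$ be the space of continuous symmetric $k$-linear forms on $\sE(U)$. These are compactly supported in $U$. The classical observables $\Obcl(U)$ are $\prod_k\sO^k(U)$, with differential $X=Q+\nabla I^{\rm cl}$. On $\prod_{g,k}\hbar^g\sO^k(M)$ define
\[
D_nO=e^{-I_n/\hbar}(Q+\hbar\Delta_{K_n})(e^{I_n/\hbar}O),\qquad
W_nO=e^{-I_n/\hbar}U_n(e^{I_{n+1}/\hbar}O).
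\]
Then $D_n^2=0$, the map $W_n$ is invertible, and $W_nD_{n+1}=D_nW_n$ by \eqref{eq:conj}.

\begin{dfn}
The \textbf{quantum observables} $\Obq(U)$ are the germs $(O_n)$ with $W_nO_{n+1}=O_n$ such that each component is supported, for large $n$, in a fixed compact subset of $U$. The differential is $(D_n)$. Observables on disjoint open sets are multiplied termwise.
\end{dfn}

Order the pairs $(g,k)$ first by weight and then by $g$. This refines the weight filtration, and we write ${\rm gr}^{g,k}$ for the graded pieces.

\begin{prp}\label{prp:obs}
$\Obq$ is a factorization algebra. The map $(O_n)\mapsto O_n\circ x_n^{-1}$ induces isomorphisms $\Obq/\hbar\cong\Obcl$ and ${\rm gr}^{g,k}\Obq(U)\cong(\hbar^g\sO^k(U),Q)$.
\end{prp}

\begin{proof}
Each of $(D_n-Q)O$ and $W_n^{\pm1}O$ is a sum over connected graphs with one vertex $O$. The other vertices and the edges are controlled. Those vertices have weight at least $3$, so finitely many graphs contribute below a given weight $w$. Thus there is a constant $C_w$ such that, below weight $w$ and for large $n$:
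\begin{enumerate}
\item[(i)] these operators enlarge supports by at most $C_w2^{-n}$;
\item[(ii)] if the supports of $O$ and $O'$ are more than $C_w2^{-n}$ apart, then $W_n(OO')=W_nO\cdot W_nO'$, and $D_n$ obeys the Leibniz rule on $OO'$.
\end{enumerate}
Indeed, in (ii) no chain of edges and other vertices can join $O$ to $O'$. So $\Obq$ is a prefactorization algebra.

Modulo $\hbar$, the operator $D_n$ is the vector field $Q+K_n\nabla I^{\rm cl}[H_n]$. Put $P=H_n-H_{n+1}$ and $H_s=H_{n+1}+sP$. Modulo $\hbar$, the map $W_n$ is the flow in which $\partial_sO_s$ is the derivative of $O_s$ along $-P\nabla I^{\rm cl}[H_s]$. This flow keeps $O_s\big(x+H_s\nabla I^{\rm cl}(x)\big)$ constant. Together with Lemma \ref{lmm:trees}(3), this shows that after composing with $x_n^{-1}$ we have $W_n\equiv1$ and $D_n\equiv X$ modulo $\hbar$. We obtain injective cochain maps $\Obq/\hbar\to\Obcl$ and ${\rm gr}^{g,k}\Obq(U)\to\hbar^g\sO^k(U)$.

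For surjectivity, suppose that a compatible germ is given in the finitely many components preceding $(g,k)$. Choose $m$ large, prescribe the $(g,k)$ component of $O_m\circ x_m^{-1}$ with support in a given compact subset of $U$, and set $O_{n+1}=W_n^{-1}O_n$ for $n\geq m$. By (i), the supports grow in total by $O(2^{-m})$, so they stay in a compact subset of $U$. Induction on $(g,k)$ now produces an observable with any prescribed leading term or classical limit.

Descent may be checked on ${\rm gr}^{g,k}$. A Weiss cover $\{U_i\}$ of $U$ gives an open cover $\{U_i^k\}$ of $U^k$. A symmetric partition of unity for it contracts the augmented \v Cech complex of $\sO^k$.
\end{proof}

\begin{example}\label{ex:CG}
We recall the notion of \cite[Chs.~7, 8]{CG2}, on a manifold without boundary. There one has propagators $P(\Phi)$, which are parametrices in our sense. They differ by smooth kernels and can be supported arbitrarily near the diagonal. A quantization is a family $I[\Phi]$ that satisfies the master equation and the renormalization group flow and is the tree sum modulo $\hbar$. Each component must be supported in any given neighborhood of the diagonal once $\Phi$ is small enough. Observables on $U$ are flow-compatible families whose components are supported in a compact subset of $U$ for small $\Phi$.

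Choose $\Phi_n$ of range at most $2^{-n}$. Flowing up from a much smaller $\Phi$ shows that $I[\Phi_n]$ is controlled. So we get a quantization in our sense, with $G_n=0$. By the estimate (i), restricting families to the $\Phi_n$ identifies the observables of \cite{CG2} with ours.
\end{example}

\subsection{Currents and their derived invariants}

Let $(\fL,\mu)$ be a current datum and $V\subset N$ an open set. Put
\[
\Cur(V)=\prod_{g,l}\hbar^g\,\Sym^l(\fL_c(V)[1]),
\]
where $\Sym^l$ denotes symmetric compactly supported smooth sections over $V^l$. The term $(g,l)$ has weight $2g+l$. A continuous linear map out of $\Cur(V)$ is determined by its values on the exponentials $e^a$ of points. For a point $c$ of $\fL(V)[1]$, define
\[
\sd_c\,e^a=\hbar^{-1}\big(\mu(c+\hbar a)-\mu(c)-\ell(c+\hbar a)+\ell(c)\big)e^a.
\]

\begin{dfn}
The \textbf{current algebra} is $\Cur$ with differential $\sd_0$. Its \textbf{derived invariants} $\sZ(V)$ are the power series $F(c)$ with values in $\Cur(V)$ and with Taylor coefficients compactly supported in $V$. The differential is $F\mapsto\ell F+\sd_cF$, and $c$ has weight one. Both are prefactorization algebras, by extension and multiplication.
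\end{dfn}

The differentials square to zero because $\ell^2=0$ and $\ell\mu=0$. Up to sign conventions, $\Cur$ is the twisted enveloping factorization algebra of \cite[\S3.6]{CG1}, completed and with $j$-ary operations scaled by $\hbar^{j-1}$. For Example \ref{ex:CS} it is $\Cur_{\kappa_\hbar}$. If $\fL$ is a dg Lie algebra and $\mu$ is quadratic, then $\sZ(V)=C^\bullet(\fL(V),\Cur(V))$, for the adjoint action twisted by $\mu$.

\section{The main theorems}\label{sec:main}

Fix a current datum, and let $M=N\times\RRge$. Write $t$ for the output time of a kernel and $t'$ for its input time. Call an operator on $\sE$ \emph{causal} if it preserves $\sB$, its kernel on $\sE/\sB=\sA_0$ is supported in $\{t\geq t'\}$, and its kernel on $\sB$ is supported in $\{t\leq t'\}$. Causal operators form an algebra containing $Q$. By Proposition \ref{prp:gauge} there is a gauge $(H_n)$ consisting of causal operators, and we fix one.

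\begin{thm}\label{thm:bdy}
For every current datum $(\fL,\mu)$ the following hold.
\begin{enumerate}
\item The tree sums $I_n=I[H_n]$, with $G_n=0$, form a quantization.
\item For each $0<b\leq\infty$ there is a quasi-isomorphism of factorization algebras
\[
\II:\Cur\xrightarrow{\ \simeq\ }\pi_*\big(\Obq|_{N\times[0,b)}\big).
\]
\end{enumerate}
\end{thm}

The second theorem describes the bulk, together with its map to the boundary.

\begin{thm}\label{thm:bulk}
There is a commutative diagram of prefactorization algebras on $N$
\[
\begin{array}{ccccc}
\pi_*\big(\Obq|_{t>1}\big)&\xrightarrow{\ \simeq\ }&\Obt&\xleftarrow{\ \simeq\ }&\sZ\\
\downarrow&&\downarrow&&\downarrow\\
\pi_*\Obq&=&\pi_*\Obq&\xleftarrow{\ \simeq\ }&\Cur
\end{array}
\]
whose left vertical arrow is the structure map and whose right vertical arrow is $F\mapsto F(0)$. Moreover $\pi_*(\Obq|_{t>1})\simeq\pi_*(\Obq|_{\mathring M})$, so the bulk observables push forward to $\sZ$.
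\end{thm}

\begin{rmk}
For $\fL=\Omega^\bullet_\RR\otimes\fg$, the value of $\sZ$ on an interval is an $\hbar$-adic form of $C^\bullet(\fg,U\fg)$, the Hochschild cochains of $U\fg$. This is the behavior expected of a derived center. We make no claim here about a universal property of $\sZ$.
\end{rmk}

Both theorems depend on the vanishing of loops.

\begin{lmm}\label{lmm:loops}
Let $H$ be a causal parametrix, and let $P$ be causal, smoothing and self-adjoint. Then $\Delta_PI^a[H]=0$.
\end{lmm}

\begin{proof}
Let $\Theta$ be the derivative of $\nabla I^a$ at $x$. It is a differential operator, and it preserves $\sB$ because $I^a$ is affine in $\beta$. So $\Theta$ is causal.

From $\dot y=\Theta(\dot\phi-H\dot y)$ we see that the derivative of $\nabla I^a[H]$ is $\sum_{j\geq0}(-\Theta H)^j\Theta$. Up to a constant, $\Delta_PI^a[H]$ is therefore the supertrace of $\sum_jP(-\Theta H)^j\Theta$. Each term is causal and smoothing.

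Only the blocks $\sA_0\to\sA_0$ and $\sB\to\sB$ contribute to the supertrace. Their kernels are smooth and vanish on $\{t<t'\}$ and $\{t>t'\}$ respectively. By continuity they vanish on the diagonal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bdy}]
Put $E_n(a)=\exp(I^a[H_n]/\hbar)$. Lemmas \ref{lmm:cme}, \ref{lmm:trees} and \ref{lmm:loops}, with \eqref{eq:Delta}, give
\begin{equation}\label{eq:qme}
(\ell+Q+\hbar\Delta_{K_n})E_n(a)=\hbar^{-1}\mu(a)E_n(a).
\end{equation}
Let $P=H_n-H_{n+1}$. The parametrices $H_s=H_{n+1}+sP$ are causal. By Lemmas \ref{lmm:trees}(1) and \ref{lmm:loops}, $\exp(I^a[H_s]/\hbar)$ solves the equation $\partial_s=\hbar\Delta_P$. Hence
\begin{equation}\label{eq:rg}
e^{\hbar\Delta_{H_n-H_{n+1}}}E_{n+1}(a)=E_n(a).
\end{equation}
Setting $a=0$ proves (1).

For (2), take $\chi$ supported in $[0,b)$. For a point $a$ of $\fL_c(V)[1]$, define
\[
\II(e^a)_n=E_n(\hbar a)/E_n(0)=\exp\Big(\hbar^{-1}\big(I^{\hbar a}[H_n]-I[H_n]\big)\Big).
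\]
This is a power series in $\hbar$. Its Taylor coefficients in $a$ are continuous, so they extend to the completed symmetric powers.

Every tree in the exponent has a vertex involving $a$. So each component is supported within $O(2^{-n})$ of ${\rm supp}(a)\times{\rm supp}(\chi)$. By \eqref{eq:rg}, $\II(e^a)$ is an observable on $V\times[0,b)$. Equation \eqref{eq:qme}, evaluated at $\hbar a$, says that $D_n\II(e^a)_n=\II(\sd_0e^a)_n$.

If $a$ and $a'$ have disjoint supports, then in each component and for large $n$ no tree involves both. Thus $\II(e^{a+a'})=\II(e^a)\II(e^{a'})$, and $\II$ is a map of prefactorization algebras.

We turn to the associated graded. The term of the exponent of degree $j\geq2$ in $a$ is divisible by $\hbar^{j-1}$, so it has weight at least $j$. The term linear in $a$ vanishes at $\phi=0$. Hence $\II$ respects the refined filtrations. By Lemma \ref{lmm:trees}(1), the linear term is $\partial_sS^{sa}|_{s=0}\circ x_n$ modulo $\hbar$. Under Proposition \ref{prp:obs}, the graded map is therefore $\Sym^l(J)$, where $J$ sends $a$ to the linear functional
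\begin{equation}\label{eq:J}
J_a=\omega(\beta,\d\chi\,a)+\partial_sf_2(\alpha+s\chi a)\big|_{s=0}.
\end{equation}
Here $f_2$ is the quadratic part of $f$ at $\hbar=0$. This $J$ is the linear map used in \cite{GRW}.

By Lemma \ref{lmm:poincare}, restriction to $t$-independent fields is a quasi-isomorphism on $\sO^l(V\times[0,b))$. On those fields $J_a$ is, up to sign, the pairing of $\beta$ with $a$, since $\int\d\chi=-1$. So the composite is the inclusion of smooth into distributional compactly supported sections over $V^l$.

This inclusion is a homotopy equivalence, by the argument of Atiyah and Bott \cite{AB}. Choose a properly supported pseudodifferential $p$ on $V$ with $r=1-[\ell_1,p]$ smoothing. Then $r^{\otimes l}$ takes distributions to smooth sections. It is homotopic to the identity by a homotopy that preserves both spaces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bulk}]
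We repeat the construction of observables with an additional variable $c\in\fL[1]$ of weight one. To measure supports, collapse each segment $\{z\}\times[0,1]$, $z\in N$, to a point, and locate $c(z)$ there. Then $I^c[H_n]$ is controlled. On functionals of $(\phi,c)$ put
\begin{align*}
\widetilde D_nO&=E_n(c)^{-1}\big(\ell+Q+\hbar\Delta_{K_n}-\hbar^{-1}\mu(c)\big)(E_n(c)O),\\
\widetilde W_nO&=E_n(c)^{-1}e^{\hbar\Delta_{H_n-H_{n+1}}}(E_{n+1}(c)O).
\end{align*}
By \eqref{eq:qme} and \eqref{eq:rg}, these have the same graph expansions as before. The only new vertices of weight $2$ carry a leg $c$, so there are still finitely many graphs below each weight.

Let $\Obt(V)$ be the compatible germs compactly supported in $V\times\RRge$. The proof of Proposition \ref{prp:obs} applies, with $x_n$ built from $I^c|_{\hbar=0}$. It identifies ${\rm gr}^{g,k}\Obt(V)$ with the symmetric $k$-linear forms on $\widetilde\sE(V)$. Setting $c=0$ gives the middle vertical arrow.

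Every vertex involving $c$ lies in $\{t\leq1\}$. So on an observable supported in $V\times(1,\infty)$, we have $\widetilde D_n=D_n$ and $\widetilde W_n=W_n$ for large $n$. This defines the upper left arrow. Its associated graded is dual to the restriction $\widetilde\sE(V)\to\sE(V\times(1,\infty))$, which is a homotopy equivalence by Lemma \ref{lmm:poincare}. The same lemma shows that passing from $t>1$ to $t>0$ is a quasi-isomorphism.

Next define $\II^c(e^a)_n=E_n(c+\hbar a)/E_n(c)$, and send $F\in\sZ(V)$ to $\II^c(F(c))$. Apply \eqref{eq:qme} at the point $c+\hbar a$, holding $a$ fixed. It shows that $E_n(c)\widetilde D_n\II^c(e^a)_n$ is the sum of two terms:
\begin{itemize}
\item $\hbar^{-1}\big(\mu(c+\hbar a)-\mu(c)\big)E_n(c+\hbar a)$;
\item the derivative of $E_n$ at $c+\hbar a$ in the direction $\ell(c)-\ell(c+\hbar a)$.
\end{itemize}
Thus $\widetilde D_n\II^c(e^a)_n=\II^c(\sd_ce^a)_n$. The Leibniz rule in $c$ shows that we have a cochain map $\sZ\to\Obt$. It respects supports, products and filtrations for the same reasons as $\II$. At $c=0$ it is $\II$, so the diagram commutes.

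Its associated graded is $\Sym(J)$, extended linearly over functions of $c$. Restrict to the $t$-independent fields in $\widetilde\sE(V)$. The second term of \eqref{eq:J} then contains no $\d t$ and vanishes. We are left with the inclusion of kernels that are smooth in the $a$ variables into all compactly supported distributional kernels. Filtering by the degree in $c$ removes $\mu$ from the differentials. The Atiyah-Bott homotopy in the $a$ variables then shows that the inclusion is a quasi-isomorphism.
\end{proof}

\section{Application to Chern-Simons theory}\label{sec:CS}

We now prove Theorem \ref{thm:main}. Theorem \ref{thm:bdy} supplies a quantization near the boundary for each level, and we must join one of these to the given quantization in the interior.

Write the collar as $T=\Sigma\times[0,3)$. Choose the metric to be a product there, with the injectivity radius of $\Sigma$ bounded below. For noncompact $\Sigma$ this is possible by \cite{Gre}. The metric serves only to measure ranges.

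Let $(H_n^c,I_n^c)$ be the causal quantization of Example \ref{ex:CS} at a level $\kappa_\hbar$. The gauge $H_n^c$ does not depend on $\kappa_1,\kappa_2,\dots$. Let $(H'_n,I'_n)$ come from the given bulk quantization, as in Example \ref{ex:CG}.

A property of a sequence of functionals holds \emph{on the left} if, for each component, it holds on fields supported in $\{t<t_0\}$ for some $t_0>1$. It holds \emph{on the right} if, for each component, it holds on fields supported outside $\Sigma\times[0,t_1]$ for some $t_1<2$.

\subsection{Joining the gauges}

Let $\psi(t)$ be a smooth function equal to $1$ for $t\leq1.4$ and to $0$ for $t\geq1.6$. Suppressing $n$, we have
\[
H^c=H'+[Q,H'H^c]+K'H^c-H'K^c.
\]
So, for large $n$, the operator
\[
H'+[Q,\psi H'H^c]+\psi(K'H^c-H'K^c)
\]
agrees with $H^c$ where $1<t<1.3$ and with $H'$ where $t>1.7$. Extend it by $H^c$ to the boundary, and let $H_n$ be its self-adjoint part. Then $1-[Q,H_n]$ is smoothing, because $K'$, $K^c$ and the last term above are smoothing. The $H_n$ have range $O(2^{-n})$ and smoothing differences, so they form a gauge on $M$.

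\subsection{The obstruction complex}

Let $\sC$ be the complex of controlled sequences of functionals, independent of $\hbar$ and without constant term, that vanish on the left and on the right. Its differential is the classical vector field $X=\d A+\half[A,A]$. The shift $n\mapsto n+1$ acts on $\sC$.

For a locally constant family $\kappa'$ of invariant symmetric forms, put
\[
f_{\kappa'}=\int_0^{3/2}\mu_{\kappa'}(\alpha).
\]
As in \eqref{eq:stokes}, $Xf_{\kappa'}=-\mu_{\kappa'}(\alpha|_{t=3/2})$. We regard this as a constant sequence, and so as a cocycle in $\sC$. The next lemma is proved in Appendix \ref{app:coh}.

\begin{lmm}\label{lmm:coh}
We have $H^0(\sC)=0$. The map $\kappa'\mapsto[Xf_{\kappa'}]$ is an isomorphism onto the shift-invariant subspace of $H^1(\sC)$.
\end{lmm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We construct $\kappa_\hbar$ and a quantization $(I_n,G_n)$ in the gauge $(H_n)$ such that $I_n=I_n^c$ on the left, $I_n=I'_n$ on the right, and $G_n=0$ on both sides. Modulo $\hbar$, take $I_n=I^{\rm cl}[H_n]$. Conditions (b) and (c) of Definition \ref{dfn:quant} hold at this order by Lemma \ref{lmm:trees}.

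Suppose that the construction is complete modulo $\hbar^g$, with $g\geq1$. Provisionally set $\kappa_g=0$, and let the $\hbar^g$ coefficient of $G_n$ be zero. Choose the $\hbar^g$ coefficient of $I_n$ by patching those of $I_n^c$ and $I'_n$. In polynomial degree $k$ one can use the cutoff $\frac1k\sum_i\psi(t_i)$.

Define errors $o_n$ and $\rho_n$, modulo constants and $\hbar^{g+1}$, by
\[
\hbar\,e^{-I_n/\hbar}(Q+\hbar\Delta_{K_n})e^{I_n/\hbar}=\hbar^g\,o_n\circ x_n,\qquad
\hbar\log\big(U_ne^{I_{n+1}/\hbar}\big)-I_n=\hbar^g\,\rho_n\circ x_n.
\]
They are controlled. They vanish on the left and on the right, where the equations hold exactly. So they lie in $\sC$.

Recall from the proof of Proposition \ref{prp:obs} that composition with $x_n$ turns $D_n$ into $X$ and $W_n$ into the identity, modulo $\hbar$. Since $Q+\hbar\Delta_{K_n}$ squares to zero and $U_n$ is a cochain map, we get
\[
Xo_n=0,\qquad o_{n+1}-o_n=X\rho_n.
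\]
Thus $[o]\in H^1(\sC)$ is shift-invariant.

Now replace $\kappa_g=0$ by $\kappa'$. By Lemma \ref{lmm:trees}(1), this changes $I_n^c$ on the left by $\hbar^gf_{\kappa'}\circ x_n$, modulo $\hbar^{g+1}$. Add that same functional to $I_n$. Then $\rho$ is unchanged and $o$ changes by $Xf_{\kappa'}$. By Lemma \ref{lmm:coh}, exactly one $\kappa'$ makes $[o]$ vanish, and we take it as $\kappa_g$.

We now have $o=Xu$ with $u\in\sC^0$. Subtracting $\hbar^gu_n\circ x_n$ from $I_n$ makes $o=0$. The new $\rho$ is then a cocycle, so $\rho=X\gamma$ with $\gamma\in\sC^{-1}$, again by Lemma \ref{lmm:coh}. Subtracting $\hbar^g\gamma_n\circ x_n$ from $G_n$ makes $\rho=0$. Neither step changes anything on the left or right. This completes the induction.

Let $\Obq_{CS/WZW}$ be the observables of this quantization. Proposition \ref{prp:obs} gives (1). It also gives local constancy, since an inclusion of open balls induces a continuous homotopy equivalence of de Rham complexes.

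The observables on $U$ depend only on the germ of $(H_n,I_n,G_n)$ on $U$. Outside $\Sigma\times[0,2]$ they are therefore $\Obq_{CS}$, by Example \ref{ex:CG}. This proves (2).

On $\Sigma\times[0,1)$ they are the observables of the causal quantization. So Theorem \ref{thm:bdy} gives a quasi-isomorphism
\[
\Cur_{\kappa_\hbar}(V)\to\Obq_{CS/WZW}(V\times[0,1)).
\]
The structure map from $V\times[0,1)$ to $V\times[0,3)$ is a quasi-isomorphism, by Proposition \ref{prp:obs} and Lemma \ref{lmm:poincare}. Composing the two proves (3).
\end{proof}

The choices made during the induction do not affect the level.

\begin{prp}\label{prp:unique}
In the gauge $(H_n)$, there is only one level for which some quantization agrees with $I_n^c$ on the left and with $I'_n$ on the right.
\end{prp}

\begin{proof}
Let $I_n$ and $\widehat I_n$ be controlled solutions of (a) and (b) with these properties, for levels $\kappa_\hbar$ and $\widehat\kappa_\hbar$. Suppose that the solutions and the levels agree modulo $\hbar^g$. At order $\hbar^g$ the difference $\widehat I_n-I_n$ has the form $(f_{\widehat\kappa_g-\kappa_g}+u_n)\circ x_n$ with $u\in\sC^0$. By (b), $X(f_{\widehat\kappa_g-\kappa_g}+u)=0$.

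Lemma \ref{lmm:coh} gives $\widehat\kappa_g=\kappa_g$, and then $u=X\gamma$. Apply to $I_n$ the canonical transformation generated by $\hbar^g\gamma_n\circ x_n$. This preserves (a), (b) and the behavior on the left and right, and it makes the solutions agree modulo $\hbar^{g+1}$. The claim follows by induction.
\end{proof}

\appendix

\section{Causal parametrices}

\begin{prp}\label{prp:gauge}
The bulk-boundary system of any current datum has a causal gauge.
\end{prp}

The obvious candidate is integration in $t$. But its kernel is a delta function along $N$, so its truncations do not differ by smoothing operators. We correct it by an exact term.

\begin{proof}
By ellipticity there is a pseudodifferential operator $p$ of degree $-1$ on $\fL[1]$ with $1-[\ell_1,p]$ smoothing \cite{AB}. Cutting off its kernel gives operators $p_n$ of range at most $2^{-n}$. Their differences are smoothing, and so are the operators $r_n=1-[\ell_1,p_n]$.

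Let $\|\cdot\|_m$ be the $C^m$ norm on the $m$th set of a compact exhaustion of $N$. The operators $p_j$ and their transposes satisfy bounds $\|p_ju\|_m\leq C_{j,m}\|u\|_{m'}$. Here $m'$ can be taken independent of $j$, since $p_j-p_0$ is smoothing and has range at most $1$. Choose a decreasing sequence $0<\tau_j\leq2^{-j}$ with $\tau_jC_{j,m}\leq2^{-j}$ for all $m\leq j$.

Let $\theta_j:\RRge\to[0,1]$ be smooth, equal to $1$ near $0$, and supported in $[0,\tau_j]$. On $\Omega^\bullet(\RR)$ define the degree $-1$ operator
\[
\eta_j(u\,\d t)(t)=\int_0^\infty\theta_j(s)\,u(t-s)\,\d s.
\]
Then $[\d_t,\eta_j]=1-s_j$, where $s_j$ is convolution with $-\theta_j'$. Both $s_j$ and $e_j=\eta_j-\eta_{j+1}$ have smooth kernels, and $e_j$ is convolution with a function of $L^1$ norm at most $\tau_j$.

Hence $b_n=\sum_{j\geq n}e_jp_j$ converges as a continuous operator on smooth sections over $N\times\RR$, and so does its transpose. Put
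\[
h_n=\eta_n+s_np_n+[Q_0,b_n].
\]
Using $[Q_0,e_np_n]=(s_{n+1}-s_n)p_n-e_n(1-r_n)$, we find
\[
[Q_0,h_n]=1-s_nr_n,\qquad h_n-h_{n+1}=e_nr_n+s_{n+1}(p_n-p_{n+1}).
\]
The operators $s_nr_n$ and $h_n-h_{n+1}$ thus have smooth kernels on $(N\times\RR)^2$. Moreover $h_n$ has range $O(2^{-n})$, and all these kernels are supported in $\{t\geq t'\}$.

Identify $\sA_0$ with the sections over $N\times\RR$ that vanish for $t\leq0$. Then $h_n$ preserves $\sA_0$. Its transpose uses only values at later times, so it acts on $\sB$. A smooth kernel supported in $\{t\geq t'\}$, restricted to $t'\geq0$, vanishes to infinite order at $t=0$. It therefore lies in $\sA_0\widehat\otimes\sB$. So the block diagonal self-adjoint extensions $H_n^0$ of the $h_n$ form a causal gauge for $Q_0$. Write $K_n^0=1-[Q_0,H_n^0]$.

Finally, set $H_n=H_n^0-H_n^0\delta H_n^0$. This operator is self-adjoint and causal. Since $[Q_0,\delta]=0$, and any product containing $\delta$ twice vanishes,
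\[
1-[Q,H_n]=K_n^0-K_n^0\delta H_n^0-H_n^0\delta K_n^0.
\]
This is smoothing, and so is $H_n-H_{n+1}$.
\end{proof}

\section{The cohomology of controlled functionals}\label{app:coh}

\begin{proof}[Proof of Lemma \ref{lmm:coh}]
For a vector space $Y$, let $\Seq(Y)$ denote sequences in $Y$ modulo those that are eventually zero. This functor is exact, and the shift-invariant elements of $\Seq(Y)$ are the constant sequences. Let $C^\bullet_{\rm red}(\fg)$ be the Chevalley-Eilenberg cochains of positive degree. By Stokes' theorem,
\[
\sigma_n\otimes\xi\longmapsto\int_{\Sigma\times\{3/2\}}\sigma_n\wedge\xi(A)
\]
defines, with Koszul signs, a shift-equivariant cochain map
\[
\Seq(\Omega^\bullet(\Sigma))\otimes C^\bullet_{\rm red}(\fg)[2]\to\sC.
\]
We claim that it is a quasi-isomorphism.

Filter both sides by the polynomial degree $k$. The filtrations are complete, and the graded differentials are de Rham differentials. The $k$th piece of $\sC$ is the $S_k$-invariant part of a complex of germs of sequences of $(\fg^*)^{\otimes k}$-valued currents. These currents are supported within $O(2^{-n})$ of the diagonal in $(\Sigma\times[t_0,t_1])^k$, for some $1<t_0<3/2<t_1<2$. Our map is equivariant and taking invariants is exact, so we may ignore $S_k$.

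Move the points $z_2,\dots,z_k$ to $z_1$ along short geodesics, and then slide $z_1$ to $t=3/2$. The bound on the injectivity radius makes this a smooth homotopy on the supports for large $n$. It is proper there, and it preserves the support conditions. Pushing currents forward along it retracts the complex onto sequences of currents on the diagonal copy of $\Sigma\times\{3/2\}$. The inclusion of smooth forms into currents on $\Sigma$ is a quasi-isomorphism, so the claim follows.

Since $\fg$ is semisimple, $H^1(\fg)=H^2(\fg)=0$. Hence
\[
H^0(\sC)=0,\qquad H^1(\sC)\cong\Seq\big(H^0(\Sigma)\otimes H^3(\fg)\big).
\]
The map $\kappa'\mapsto\kappa'(\cdot,[\cdot,\cdot])$ is an isomorphism from invariant symmetric forms to $H^3(\fg)$ \cite{Kos}. It remains to compare the corresponding cocycle with $Xf_{\kappa'}$.

On the slice $t=3/2$, write $A=\alpha+\beta$. Then $X\alpha=\dbar\alpha+\half[\alpha,\alpha]$ and $X\beta=\dbar\beta+\partial\alpha+[\alpha,\beta]$. The $\dbar$ terms below combine to a total derivative, so
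\[
X\int_\Sigma\kappa'(\beta,\alpha)
=\int_\Sigma\kappa'(X\beta,\alpha)-\kappa'(\beta,X\alpha)
=\int_\Sigma\kappa'(\alpha,\partial\alpha)+\half\kappa'(\beta,[\alpha,\alpha]).
\]
The right side equals $2\mu_{\kappa'}(\alpha)+\frac16\int_\Sigma\kappa'(A,[A,A])$. Thus $Xf_{\kappa'}=-\mu_{\kappa'}(\alpha)$ is cohomologous in $\sC$ to $\frac1{12}\int_\Sigma\kappa'(A,[A,A])$, which proves the lemma.
\end{proof}

\end{document}
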